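\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Morse Index Theorem of Singular Lagrangian Systems without Fredholm Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
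\maketitle

\begin{abstract}
Hu, Wu and Yang expressed the Morse index of a regular Lagrangian system, under any self-adjoint boundary condition, as the Dirichlet index plus a triple index. We prove this formula for every densely defined symmetric operator of finite Morse index, with arbitrary deficiency indices and no Fredholm assumption. For Sturm--Liouville systems of dimension $n$ on an arbitrary interval, we compute the index from the Jacobi equation and the boundary condition. Besides the conjugate points and a triple index, a third term appears, which counts negative directions concentrating at the endpoints. We give a formula for this term and show that its optimal bound is $2n-2$.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 34B24, 53D12, 47B25, 34C10

\medskip
\noindent{\bf Key Words.} Morse index, triple index, singular Lagrangian systems, self-adjoint boundary conditions, principal solutions

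\section{Introduction}

The subject of this paper is the Morse index of a stationary point of the action $\int_a^bL(t,x,\dot x)\,dt$, where $-\infty\le a<b\le+\infty$ and both endpoints may be singular. The second variation is given by the Sturm--Liouville system
\begin{equation}\label{SL}
\A u=-\frac{d}{dt}(P\dot u+Qu)+Q^*\dot u+Ru,\qquad u(t)\in\C^n .
\end{equation}
We assume that $P=P^*>0$ almost everywhere (the Legendre condition), that $R=R^*$, and that $P^{-1}$, $P^{-1}Q$ and $R-Q^*P^{-1}Q$ are locally integrable on $(a,b)$. Nothing is required at $a$ or $b$. Solutions of $\A u=0$ are called Jacobi fields. We write $y=P\dot u+Qu$ and $z=(y,u)$. On $\C^{2n}$ we use the symplectic form $\omega(z_1,z_2)=\ip{y_1}{u_2}-\ip{u_1}{y_2}$, and we set $\Lambda^n_D=\C^n\oplus\{0\}$ and $\Lambda_D=\Lambda_D^n\oplus\Lambda_D^n$.

For a function $f$ from a vector space to $[-\infty,+\infty]$, let $m^-(f)$ be the supremum of the dimensions of the finite-dimensional subspaces on which $f<0$ away from the origin. Let $m^+(f)=m^-(-f)$. The Morse index $m^-(A)$ of a symmetric operator $A$ is that of $u\mapsto\ip{Au}{u}$.

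Consider first a regular system on $[0,T]$ with fundamental solution $\gamma$, and a Lagrangian subspace $\Lambda$ of $(\C^{2n}\oplus\C^{2n},-\omega\oplus\omega)$. For the boundary condition $(z(0),z(T))\in\Lambda$, Hu, Wu and Yang \cite[Theorem 1.1]{HWY} proved
\begin{equation}\label{HWY}
m^-(\Lambda)-m^-(\Lambda_D)=i(Gr(\gamma(T)),\Lambda,\Lambda_D),
\end{equation}
where $i$ is the triple index of Duistermaat \cite{D,ZWZ}.

To state a general version, let $S$ be any closed, densely defined symmetric operator in a complex Hilbert space. The boundary space $\B=D(S^*)/D(S)$ carries the quotient of the graph norm and the symplectic form
\[
\omega([u],[v])=\ip{u}{S^*v}-\ip{S^*u}{v}.
\]
The self-adjoint extensions $A_\Lambda$ of $S$ correspond to the Lagrangian subspaces $\Lambda=\Lambda^\omega$ of $\B$. We put $m^-(\Lambda)=m^-(A_\Lambda)$. If $m^-(S)=\infty$, all these indices are infinite. Otherwise $S$ is bounded below, and we denote the boundary condition of its Friedrichs extension by $F$. Let
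\[
\M(\lambda)=\{[u]:S^*u=\lambda u\},\qquad
\K=\{x\in\B:\operatorname{dist}(x,\M(\lambda))\to0\text{ as }\lambda\uparrow0\}.
\]

Since $\B$ may have infinite dimension, the triple index has to be extended. For Lagrangian subspaces $\alpha,\beta,\kappa$, put $g(x+x')=\re\omega(x',x)$ for $x\in\alpha$, $x'\in\kappa$, and put $g=+\infty$ outside $\alpha+\kappa$. Let $\bar g$ be the lower semicontinuous envelope of $g$, and define
\begin{equation}\label{triple}
i(\alpha,\beta,\kappa)=m^+(\bar g|_\beta).
\end{equation}
In finite dimension this is the usual triple index (Lemma \ref{lem:triple}).

\begin{thm}\label{thm1}
Let $S$ be a closed, densely defined symmetric operator with $m^-(S)<\infty$. Then $\K$ is Lagrangian and contains $\M(0)$. For every Lagrangian subspace $\Lambda\subset\B$,
\[
m^-(\Lambda)-m^-(F)=i(\K,\Lambda,F)\in\{0,1,\dots,\infty\}.
\]
\end{thm}

The deficiency indices may be infinite, $0$ may lie in the essential spectrum, and $A_\Lambda$ need not be bounded below. If $\M(0)$ is Lagrangian then $\K=\M(0)$, so \eqref{HWY} is a special case.

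Now let $S$ be the minimal operator of \eqref{SL} in $L^2((a,b),\C^n)$. One wants to read the index from the Jacobi equation, without solving $\A u=\lambda u$ for $\lambda\ne0$. By a \emph{gauge} we mean a locally absolutely continuous Hermitian matrix function $Z$, together with an invertible solution $\Phi$ of $\dot\Phi=P^{-1}(Z-Q)\Phi$. In the variables $\xi=\Phi^{-1}u$, $\eta=\Phi^*(y-Zu)$ the system becomes
\begin{equation}\label{gauge}
\dot\xi=H\eta,\qquad \Phi^*\A u=-\dot\eta+C\xi,
\end{equation}
where
\[
H=\Phi^{-1}P^{-1}(\Phi^*)^{-1},\qquad C=\Phi^*\big(R-\dot Z-(Z-Q)^*P^{-1}(Z-Q)\big)\Phi .
\]
The gauge is \emph{regularizing} if $H\in L^1(a,b)$ and $C$ has compact support. Near each endpoint, $\Phi$ is then a non-principal frame of Jacobi fields. The Jacobi equation $\dot\eta=C\xi$, $\dot\xi=H\eta$ has integrable coefficients, so it has a fundamental solution $\hat\gamma$ on the closed interval $[a,b]$ with $\hat\gamma(a)=I_{2n}$.

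Fix a regularizing gauge. We say that $u\in D(S^*)$ has \emph{finite energy} if $\int_a^b\ip{H\eta_u}{\eta_u}<\infty$. For $u,v$ of finite energy, the limits
\[
\pi u=(\xi_u(a),\xi_u(b)),\qquad \fb(u,v)=\lim_{s\to a,\ t\to b}\ip{\eta_u}{\xi_v}\Big|_s^t
\]
exist and depend only on $[u]$ and $[v]$. Moreover, $\fb$ is Hermitian on the subspace $\Lambda_f\subset\Lambda$ of classes of finite energy (Lemma \ref{lem:bdry}). On $\C^{2n}\oplus\C^{2n}$ we use the coordinates $p=(-\eta(a),\eta(b))$ and $q=(\xi(a),\xi(b))$. The boundary condition seen by the Jacobi fields is the Lagrangian subspace
\begin{equation}\label{hatL}
\hat\Lambda=\{(p,\pi\sigma):\ \sigma\in\Lambda_f,\ \ \fb(\sigma,\sigma')=\ip{p}{\pi\sigma'}\ \text{ for all }\sigma'\in\Lambda_f\}.
\end{equation}
Finally, we define the \emph{index at infinity}
\[
m^-_\infty(\Lambda)=\min_J\ m^-\big(A_\Lambda|_{\{u\in D(A_\Lambda):\ u=0\text{ on }J\}}\big),
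\]
where $J$ runs over the compact subintervals of $(a,b)$.

\begin{thm}\label{thm2}
The system \eqref{SL} has a regularizing gauge if and only if $m^-(S)<\infty$. In that case every self-adjoint boundary condition $\Lambda$ satisfies
\begin{equation}\label{main}
m^-(\Lambda)=\sum_{a<t<b}\dim(\hat\gamma(t)\Lambda^n_D\cap\Lambda^n_D)+i(Gr(\hat\gamma(b)),\hat\Lambda,\Lambda_D)+m^-_\infty(\Lambda),
\end{equation}
and the sum over $t$ equals $m^-(F)$. Let $\Sigma=\ker(\pi|_{\Lambda_f})$, and take $\Sigma^\fb$ and $\ker\fb$ in $\Lambda_f$. Then
\begin{equation}\label{minf}
m^-_\infty(\Lambda)=\dim(\Lambda/\Lambda_f)+m^+(\fb|_\Sigma)+\dim(\Sigma\cap\Sigma^\fb)-\dim(\Sigma\cap\ker\fb).
\end{equation}
\end{thm}

One might expect the first two terms of \eqref{main} to suffice, as they do for regular systems. The next theorem shows that this is false for every $n\ge2$, and gives the largest possible error.

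\begin{thm}\label{thm3}
{\rm(1)} Suppose $m^-(S)<\infty$, and let $\ell$ be the number of endpoints that are neither limit point nor limit circle. Then
\[
0\le m^-_\infty(\Lambda)\le(n-1)\ell\le 2n-2 .
\]
Moreover, $m^-_\infty(\Lambda)=0$ if $A_\Lambda$ is Fredholm.

{\rm(2)} For each $n\ge2$ there are a system on $(0,1)$ with smooth real coefficients, a gauge with $H=I_n$ and $C=0$, and self-adjoint boundary conditions $\Lambda_0,\dots,\Lambda_{2n-2}$ such that
\[
\hat\Lambda_j=\Lambda_D,\qquad m^-(\Lambda_j)=m^-_\infty(\Lambda_j)=j .
\]
\end{thm}

As an application, we obtain the index of a half-infinite orbit without any assumption of hyperbolicity or of convergence of the coefficients.

\begin{cor}\label{cor}
Suppose that $a$ is regular, $b$ is limit point, and $m^-(S)<\infty$. Let $\gamma$ be the fundamental solution for $z$ with $\gamma(a)=I_{2n}$. Then $\mathcal P=\lim_{t\to b}\gamma(t)^{-1}\Lambda^n_D$ exists. For the Lagrangian boundary condition $z(a)\in\Lambda_s$,
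\[
m^-(\Lambda_s)=\sum_{a<t<b}\dim(\gamma(t)\Lambda^n_D\cap\Lambda^n_D)+i(\Lambda^n_D,\Lambda_s,\mathcal P).
\]
\end{cor}

\begin{exam}
For $\A u=-\ddot u$ on $(0,\infty)$, no nonzero Jacobi field lies in $L^2$. Thus $\M(0)=0$ is not Lagrangian and cannot replace $Gr(\gamma(T))$ in \eqref{HWY}. Here $\mathcal P=\{0\}\oplus\C^n$. For the condition $\dot u(0)=Bu(0)$ with $B=B^*$, the corollary gives the index $m^-(B)$.
\end{exam}

\begin{rem}
The closest earlier results are the following.

Hu, Portaluri and Wu \cite[Theorem 6.1]{HPW} extended \eqref{HWY} to systems with one singular endpoint whose minimal operator is Fredholm. They also counted conjugate points for the Friedrichs extension without this assumption. The formula of Corollary \ref{cor} is known for asymptotically hyperbolic systems, with the stable space in place of $\mathcal P$; see Hu, Portaluri, Wu and Xing \cite{HPWX} and Ou and Zhang \cite{OZ}.

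Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} treated semibounded operators with finite deficiency indices. They computed the spectral shift below the essential spectrum by triple indices, and also the Morse index of an extension when $S\ge0$. For finite deficiency indices, Theorem \ref{thm1} can be derived from their work by letting $\lambda\uparrow0$, so its new content is the case of infinite indices. There the method of the Weyl function is due to Derkach and Malamud \cite[Theorems 5 and 6]{DM}, whose formula assumes an inclusion of form domains. Theorem \ref{thm1} needs no such inclusion.

Theorems \ref{thm2} and \ref{thm3} use classical tools: non-principal solutions \cite[Chapter XI]{Ha}, and the regularization and generalized boundary values of the scalar theory \cite{Ka,NZ}. For focal points of principal solutions, see \cite{SS}. To our knowledge the reduction \eqref{hatL}, the third term of \eqref{main} and its optimal bound are new.
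\end{rem}

Section 2 contains the linear algebra. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3. In Section 4 we study the index at infinity and prove Theorem \ref{thm3} and Corollary \ref{cor}.

\section{Triple Index and Hermitian Forms}

For a Hermitian form we write $\ff[x]=\ff(x,x)$, and $W^\ff$ denotes the $\ff$-orthogonal space of $W$. We use the following elementary facts.

The index of an orthogonal sum of Hermitian forms is the sum of the indices. The index of a function vanishing at the origin is unchanged by pull-back under a surjective linear map. For a continuous Hermitian form on a normed space, dense range is enough. Finally, if $f=-\infty$ outside a subspace $X'$ of finite codimension $r$, then
\begin{equation}\label{obs}
m^-(f)=r+m^-(f|_{X'}).
\end{equation}
Indeed, a negative subspace meets $X'$ in codimension at most $r$, and any complement of $X'$ may be added to a negative subspace of $X'$.

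The function $g$ in \eqref{triple} is well defined, because $\alpha\cap\kappa$ is $\omega$-orthogonal to $\alpha+\kappa$. In finite dimension, the triple index used in \cite{HWY} is (see \cite[Lemma 3.13]{ZWZ})
\begin{equation}\label{old}
m^+(\mathfrak Q)+\dim(\alpha\cap\kappa)-\dim(\alpha\cap\beta\cap\kappa).
\end{equation}
Here $\mathfrak Q[x]=\omega(x_1,x_2)$ for $x=x_1+x_2\in\alpha$ with $x_1\in\beta$ and $x_2\in\kappa$.

\begin{lem}\label{lem:triple}
In finite dimension, \eqref{triple} and \eqref{old} agree.
\end{lem}

\begin{proof}
Here $\bar g=g$. With $x,x_1,x_2$ as above, $g(x_1)=\re\omega(-x_2,x)=\mathfrak Q[x]$. Hence $g$ has positive index $m^+(\mathfrak Q)$ on $\beta\cap(\alpha+\kappa)$. The codimension of this subspace in $\beta$ is
\[
\dim(\alpha+\beta+\kappa)-\dim(\alpha+\kappa)=\dim(\alpha\cap\kappa)-\dim(\alpha\cap\beta\cap\kappa).
\]
Now apply \eqref{obs} to $-g$.
\end{proof}

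The next lemma is a Schur complement formula in which the value $-\infty$ is allowed.

\begin{lem}\label{lem:schur}
Let $\ff$ be a Hermitian form on $X$ that is nonnegative on a subspace $X_0$. Let $\fq(x)=\inf_{\phi\in X_0}\ff[x+\phi]$. Then $m^-(\ff)=m^-(\fq)$.
\end{lem}

\begin{proof}
Since $\fq\le\ff$, we have $m^-(\ff)\le m^-(\fq)$. Conversely, let $\fq<0$ on $W\setminus\{0\}$, with $\dim W<\infty$. By compactness of the unit sphere of $W$, there is a finite-dimensional $X_1\subset X_0$ such that $\ff$ takes a negative value on $x+X_1$ for every $x\in W\setminus\{0\}$. Enlarge $X_1$ to a maximal nonnegative subspace $Y$ of $W+X_1$. Its codimension is $m^-(\ff|_{W+X_1})$, and $Y\cap W=0$. Hence $\dim W\le m^-(\ff)$.
\end{proof}

Formula \eqref{hatL} is the Lagrangian subspace of a quadratic generating family. We need the corresponding index formula.

\begin{lem}\label{lem:gen}
Let $\fb$ be a Hermitian form on a finite-dimensional space $\Lambda_f$, and let $\pi:\Lambda_f\to\C^{2n}$ be linear. Put $\Sigma=\ker\pi$ and $V=\pi(\Sigma^\fb)$.

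{\rm(1)} The form $\fb|_{\Sigma^\fb}$ descends to a Hermitian form $\fb_V$ on $V$. The space \eqref{hatL} is the Lagrangian subspace
\[
\hat\Lambda=\{(p,q):\ q\in V,\ \ip{p}{q'}=\fb_V(q,q')\text{ for all }q'\in V\}.
\]

{\rm(2)} Let $I$ be a Hermitian form on a space $Y$, and let $\tr:Y\to\C^{2n}$ be linear and onto. Then the form $\ff[(\sigma,\xi)]=I[\xi]-\fb[\sigma]$ on $\mathcal Y=\{(\sigma,\xi)\in\Lambda_f\oplus Y:\pi\sigma=\tr\xi\}$ has index
\[
m^-(\ff)=\delta+m^-\big((I-\fb_V\circ\tr)|_{\tr^{-1}V}\big),
\]
where $\delta=m^+(\fb|_\Sigma)+\dim(\Sigma\cap\Sigma^\fb)-\dim(\Sigma\cap\ker\fb)$.
\end{lem}

\begin{proof}
(1) The form descends because $\Sigma\cap\Sigma^\fb$ is orthogonal to $\Sigma^\fb$. Testing against $\sigma'\in\Sigma$ shows that $\sigma\in\Sigma^\fb$ in \eqref{hatL}, which gives one inclusion. Conversely, take $(p,q)$ in the right-hand side and $\sigma\in\Sigma^\fb$ with $\pi\sigma=q$. The functional $\sigma'\mapsto\ip{p}{\pi\sigma'}-\fb(\sigma,\sigma')$ vanishes on $\Sigma^\fb$, so it equals $\fb(\sigma_0,\cdot)$ for some $\sigma_0\in\Sigma$. Then $\sigma+\sigma_0$ satisfies the condition in \eqref{hatL}. The right-hand side is isotropic and has dimension $2n$, so it is Lagrangian.

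(2) For a Hermitian form on a finite-dimensional space and a subspace $W$, one has \cite{BTZ}
\[
m^-(\ff)=m^-(\ff|_W)+m^-(\ff|_{W^\ff})+\dim(W\cap W^\ff)-\dim(W\cap\ker\ff).
\]
Apply this with $W=\Sigma\oplus0$ to the finite-dimensional subspaces of $\mathcal Y$ that contain $W$ and project onto $\Lambda_f$. In each of them $W^\ff$ is defined by the condition $\sigma\in\Sigma^\fb$, and $W\cap\ker\ff=(\Sigma\cap\ker\fb)\oplus0$. Taking the supremum gives $m^-(\ff)=\delta+m^-(\ff|_{W^\ff})$ in $\mathcal Y$. The projection $W^\ff\to\tr^{-1}V$ is onto and pulls $I-\fb_V\circ\tr$ back to $\ff$.
\end{proof}

\section{Morse Index Theorems}

We treat general symmetric operators in \S3.1 and Sturm--Liouville systems in \S3.2.

\subsection{The difference of Morse indices for a symmetric operator}

We use the monotone convergence theorem for forms in the following version; see \cite[Theorems 3.1 and 4.1]{Si} and \cite[Chapter 5]{BHS}.

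Let $M(\lambda)$ be bounded self-adjoint operators on a Hilbert space $\N$ that increase as $\lambda\uparrow0$, and let $\fm[w]=\lim\ip{M(\lambda)w}{w}\in(-\infty,+\infty]$. Then $\fm$ is a closed form on $D(\fm)=\{\fm<\infty\}$, which need not be dense. The operators $M(\lambda)$ converge in the strong resolvent sense to the self-adjoint relation
\begin{equation}\label{rel}
\{(w,w'):\ w\in D(\fm),\ \fm(w,h)=\ip{w'}{h}\text{ for all }h\in D(\fm)\},
\end{equation}
and the domain of this relation is a core for $\fm$. Strong resolvent convergence implies strong convergence of the orthogonal projections onto the graphs.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N\subset D(S)$ be a negative subspace of maximal dimension. The form $\ip{S\phi}{\phi}$ is nonnegative on the orthogonal space of $N$ with respect to this form. The corresponding component of $\phi$ in $N$ is determined by the numbers $\ip{\phi}{Se}$, $e\in N$, so it is bounded by a multiple of $\|\phi\|$. Hence $S$ is bounded below. Since $D(S)$ is a form core for $A_F$, we have $m^-(F)=m^-(S)$.

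\emph{Step 1: the space $\K$.} Choose $\mu>0$ with $A_F+\mu\ge1$. Let $\N=\ker(S^*+\mu)$, and let $\Pi$ be the orthogonal projection onto $\N$. Since $S+\mu$ has range $\N^\perp$, each $u\in D(S^*)$ has a unique decomposition
\[
u=\phi+(A_F+\mu)^{-1}w'+w,\qquad \phi\in D(S),\quad w,w'\in\N,
\]
and $w'=\Pi(S^*+\mu)u$. The map $[u]\mapsto(w,w')$ is a topological isomorphism of $\B$ onto $\N\oplus\N$. In these coordinates $\omega=\ip{w_1}{w_2'}-\ip{w_1'}{w_2}$ and $F=0\oplus\N$.

Choose $\epsilon\in(0,\mu)$ such that $A_F$ has no spectrum in $[-\epsilon,0)$, and let $\lambda$ lie in this interval. The unique solution of $S^*u=\lambda u$ with first coordinate $w$ is $u_\lambda=w+(\lambda+\mu)(A_F-\lambda)^{-1}w$. Thus $\M(\lambda)$ is the graph of a bounded self-adjoint operator $M(\lambda)$, and
\[
\ip{M(\lambda)w}{w}=\int\frac{(\lambda+\mu)(x+\mu)}{x-\lambda}\,d\|E_xw\|^2,
\]
where $E$ is the spectral family of $A_F$. The $\lambda$-derivative of the integrand is $(x+\mu)^2/(x-\lambda)^2$, so $M(\lambda)$ increases. By the theorem quoted above, $\K$ is the relation \eqref{rel}, and hence it is Lagrangian.

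The integral shows that $D(\fm)\perp\ker A_F$. So for $u\in\ker A_F$, the class $[u]=(0,\mu\Pi u)$ lies in $\K$. Now let $u\in\ker S^*$ be orthogonal to $\ker A_F$. Then $u+\lambda(A_F-\lambda)^{-1}u$ belongs to $\ker(S^*-\lambda)$ and tends to $u$ in the graph norm as $\lambda\uparrow0$. Therefore $\M(0)\subset\K$.

\emph{Step 2: the index.} Let $u\in D(A_\Lambda)$ and $[u]=(w,w')$. Write $u=u_F+u_\lambda$, where $u_F\in D(A_F)$ has class $(0,w'-M(\lambda)w)$. Since
\[
\ip{(A_F-\lambda)u_F}{u_\lambda}=-\omega([u_F],[u_\lambda])=\ip{w'-M(\lambda)w}{w},
\]
we get
\[
\ip{(A_\Lambda-\lambda)u}{u}=\ip{(A_F-\lambda)u_F}{u_F}-g_\lambda(w,w'),\qquad g_\lambda(w,w')=\re\ip{M(\lambda)w-w'}{w}.
\]
For fixed $[u]$, the vector $u_F$ runs over a coset of $D(S)$. So the map $u\mapsto([u],u_F)$ has dense range in $\Lambda\oplus D(A_F)$, with the form norm on the second summand. It follows that
\[
m^-(A_\Lambda-\lambda)=m^-(F)+m^+(g_\lambda|_\Lambda).
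\]
As $\lambda\uparrow0$, the left side increases to $m^-(\Lambda)$, and $g_\lambda$ increases to $g_0=\fm[w]-\re\ip{w'}{w}$. If $g_0>0$ on the unit sphere of a finite-dimensional subspace, then by compactness so is $g_\lambda$ for $\lambda$ near $0$. Hence $m^-(\Lambda)=m^-(F)+m^+(g_0|_\Lambda)$.

\emph{Step 3: the triple index.} Let $g$ be the function in \eqref{triple} for $\alpha=\K$ and $\kappa=F$. If $(w,k)\in\K$, then
\[
g(w,w')=\re\omega\big((0,w'-k),(w,k)\big)=\fm[w]-\re\ip{w'}{w}.
\]
So $g=g_0$ when $w$ lies in the domain of $\K$, and $g=+\infty$ otherwise. The function $g_0$ is lower semicontinuous, and the domain of $\K$ is a core for $\fm$. Therefore $\bar g=g_0$, which completes the proof.
\end{proof}

\subsection{Singular Sturm--Liouville systems}

The space $D(S^*)$ consists of the $u\in L^2$ such that $z$ is locally absolutely continuous and $\A u\in L^2$. Let $D_c$ be its subspace of compactly supported functions. We use three standard facts; see \cite[Chapters 2--5]{We}.
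\begin{itemize}
\item[(W1)] $D_c$ is dense in $L^2$ and is a core for $S$. Convergence in the graph norm of $S^*$ implies locally uniform convergence of $z$.
\item[(W2)] Let $[s,t]\subset(a,b)$. The functions $\A\phi$, with $\phi\in D_c$ supported in $[s,t]$, form the orthogonal complement of the Jacobi fields in $L^2(s,t)$. Arbitrary values $z(s),z(t)$ are attained by some $u$ with $\A u\in L^2(s,t)$.
\item[(W3)] There is an $\omega$-orthogonal splitting $\B=\B_a\oplus\B_b$, where $\B_e$ consists of the classes of functions vanishing near the other endpoint. One has $\dim\B_e\le2n$, with equality if and only if all Jacobi fields are square integrable near $e$. This is the limit circle case; the limit point case is $\B_e=0$.
\end{itemize}

To verify \eqref{gauge}, put $w=y-Zu$ and $G=P^{-1}(Z-Q)$. Then
\[
\dot u=Gu+P^{-1}w,\qquad \dot w+G^*w=-\A u+(R-\dot Z-G^*PG)u,
\]
and \eqref{gauge} follows from $\dot\Phi=G\Phi$. The change $z\mapsto(\eta,\xi)$ preserves $\omega$ and $\Lambda^n_D$. Integration by parts gives
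\begin{equation}\label{green}
\int_s^t\ip{\A u}{v}=\int_s^t\big(\ip{H\eta_u}{\eta_v}+\ip{C\xi_u}{\xi_v}\big)-\ip{\eta_u}{\xi_v}\Big|_s^t .
\end{equation}

Let $L^2_H$ be the Hilbert space with norm $\|\eta\|_H^2=\int\ip{H\eta}{\eta}$. Suppose $H$ and $C$ are integrable on $(s,t)$, where $a\le s<t\le b$. Let $\E(s,t)$ be the space of $\xi$ with $\dot\xi=H\eta$ for some $\eta\in L^2_H(s,t)$. It is a Hilbert space with squared norm $|\xi(s)|^2+\|\eta\|_H^2$. On it we define
\[
\tr\xi=(\xi(s),\xi(t)),\qquad \E_0(s,t)=\ker\tr,\qquad I[\xi]=\int_s^t\big(\ip{H\eta}{\eta}+\ip{C\xi}{\xi}\big).
\]
The map $\tr$ is onto $\C^{2n}$, since $\int H>0$. The map $\xi\mapsto\eta$ identifies $\E_0(s,t)$ with the orthogonal complement of the constants in $L^2_H(s,t)$.

\begin{lem}\label{lem:reg}
Fix any gauge and an interval $(s,t)\subset(a,b)$. Let $D_c(s,t)$ be the set of $\phi\in D_c$ supported in $(s,t)$.

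{\rm(1)} If $\theta$ is locally in $L^2_H$ and $\int\ip{H\eta_\phi}{\theta}=0$ for all $\phi\in D_c(s,t)$, then $\theta$ is constant on $(s,t)$.

{\rm(2)} Suppose $H$ and $C$ are integrable on $(s,t)$. Then the functions $\xi_\phi$, $\phi\in D_c(s,t)$, are dense in $\E_0(s,t)$. On this space $I$ is represented by the identity plus a compact operator. An element of $\E(s,t)$ is $I$-orthogonal to $\E_0(s,t)$ if and only if it solves the Jacobi equation. Finally,
\[
m^-(I|_{\E_0(s,t)})=\sum_{s<\tau<t}\nu(\tau)<\infty,
\]
where $\nu(\tau)$ is the dimension of the space of solutions with $\xi(s)=\xi(\tau)=0$.
\end{lem}

\begin{proof}
(1) Let $\zeta$ be a primitive of $H\theta$, and take a solution of $\dot\xi_1=H\eta_1$, $\dot\eta_1=C(\xi_1-\zeta)$. Integrating by parts, we find
\[
\int\ip{\A\phi}{\Phi(\zeta-\xi_1)}=\int\ip{H\eta_\phi}{\theta}+\int\ip{\xi_\phi}{\dot\eta_1+C(\zeta-\xi_1)}=0 .
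\]
By (W2), $\zeta-\xi_1=\xi_2$ for a solution $(\eta_2,\xi_2)$ of the Jacobi equation. Thus $\theta=\eta_1+\eta_2$, and its derivative is $C(\xi_1-\zeta+\xi_2)=0$.

(2) Density follows from (1). We have
\begin{equation}\label{CS}
|\xi(\tau')-\xi(\tau)|^2\le\Big(\int_\tau^{\tau'}\|H\|\Big)\int_\tau^{\tau'}\ip{H\eta}{\eta},
\end{equation}
so $\E_0(s,t)$ embeds compactly in the continuous functions on $[s,t]$. Hence $I$ is represented by $\mathrm{Id}+T$ with $T$ compact. For $\xi'\in\E_0(s,t)$ we have $I(\xi,\xi')=\int\ip{H(\eta-\int_s C\xi)}{\eta'}$. This vanishes for all $\xi'$ exactly when $\eta-\int_sC\xi$ is constant, which is the Jacobi equation.

The count follows Smale \cite{Sm}. The orthogonal projection onto $\E_0(s,\tau)$, extended by zero, is
\[
\Pi_\tau\eta=\mathbf 1_{(s,\tau)}\Big(\eta-\Big(\int_s^\tau H\Big)^{-1}\int_s^\tau H\eta\Big).
\]
It is strongly continuous in $\tau$ and tends strongly to $0$ as $\tau\to s$. So $\Pi_\tau T\Pi_\tau$ is norm continuous. Consequently the min-max values $\lambda_j(\tau)$ of $I$ on $\E_0(s,\tau)$ are continuous and nonincreasing, and they tend to $1$ as $\tau\to s$.

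Suppose $\lambda_j(\tau)=\lambda_j(\tau')=0$ with $\tau<\tau'$. Then $I\le0$ on a $j$-dimensional subspace of $\E_0(s,\tau)$. This subspace meets the nonnegative spectral subspace of $I$ on $\E_0(s,\tau')$, whose codimension is less than $j$. A nonzero common element lies in the kernel of $I$ on $\E_0(s,\tau')$. It is therefore a solution vanishing on $(\tau,\tau')$, which is impossible.

Thus each $\lambda_j$ vanishes at most once, and $\lambda_j(t)<0$ exactly when it vanishes in $(s,t)$. At time $\tau$, exactly $\nu(\tau)$ of the $\lambda_j$ vanish. This proves the formula.
\end{proof}

\begin{lem}\label{lem:exist}
A regularizing gauge exists if and only if $m^-(S)<\infty$. In that case
\[
m^-(S)=m^-(I|_{\E_0(a,b)})=\sum_{a<t<b}\dim(\hat\gamma(t)\Lambda^n_D\cap\Lambda^n_D).
\]
\end{lem}

\begin{proof}
If such a gauge exists, the equalities and the finiteness follow from (W1), \eqref{green} and Lemma \ref{lem:reg}.

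Conversely, let $m^-(S)<\infty$. Then $\A\ge0$ on $D_c(d_0,b)$ for some $d_0\in(a,b)$, since otherwise there would be infinitely many negative functions with disjoint supports. Apply Lemma \ref{lem:reg} with $Z=0$ on the intervals $(d_0,t)$, $t<b$. It shows that the matrix solution $z=(Y,U)$ with $z(d_0)=(I_n,0)$ has $U$ invertible on $(d_0,b)$.

Any matrix solution with $U$ invertible and $U^*Y=Y^*U$ defines a gauge $(YU^{-1},U)$. In this gauge $C=0$, because $\eta=0$, $\xi=I_n$ solves the Jacobi equation. Let $H_0$ be the matrix $H$ of the gauge just obtained. Fix $d_1>d_0$ and put $X(t)=\int_{d_1}^tH_0$. Then $(\eta,\xi)=(I_n,X)$ is another solution of this kind on $(d_1,b)$, with position part $UX$. Its gauge has
\[
H=X^{-1}H_0X^{-1}=-\frac{d}{dt}X^{-1}.
\]
This is integrable near $b$, because $X^{-1}$ is positive and decreasing.

Do the same at $a$, and join the two functions $Z$ by an absolutely continuous Hermitian function. Near each endpoint the resulting $\Phi$ differs from the frame above by a constant right factor, so the gauge is regularizing.
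\end{proof}

From now on we fix a regularizing gauge and write $\E=\E(a,b)$ and $\E_0=\E_0(a,b)$. Let $D_f\subset D(S^*)$ be the subspace of functions of finite energy.

\begin{lem}\label{lem:bdry}
For $u,v\in D_f$, the limits $\pi u$ and $\fb(u,v)$ exist, and
\begin{equation}\label{Ib}
\ip{\A u}{v}=I(\xi_u,\xi_v)-\fb(u,v),\qquad \fb(u,v)-\overline{\fb(v,u)}=\omega([u],[v]).
\end{equation}
Moreover, $D(S)\subset D_f$, and $\pi$ and $\fb$ descend to $D_f/D(S)$.
\end{lem}

\begin{proof}
If $u\in D_f$, then $\xi_u\in\E$ and $\pi u=\tr\xi_u$. The existence of $\fb$ and \eqref{Ib} follow from \eqref{green}.

For $\phi\in D_c$ we have $\|\eta_\phi\|_H^2=\ip{\A\phi}{\phi}-\int\ip{C\xi_\phi}{\xi_\phi}$. By (W1) and the compact support of $C$, this is bounded by a multiple of the squared graph norm of $\phi$. So $\phi\mapsto\xi_\phi$ maps $D(S)$ continuously into $\E_0$. By \eqref{Ib} and continuity, $\fb(\phi,v)=\fb(v,\phi)=0$ for $\phi\in D(S)$ and $v\in D_f$.
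\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion and the value of $m^-(F)=m^-(S)$ are given by Lemma \ref{lem:exist}. Let $V,\fb_V,\delta$ be as in Lemma \ref{lem:gen}, and put $r=\dim(\Lambda/\Lambda_f)$. Let $J$ be either empty or a nondegenerate compact interval containing $\supp C$. Set
\[
X_J=\{u\in D(A_\Lambda):u|_J=0\},\qquad \E_J=\{\xi\in\E:\xi|_J=0\}.
\]
By (W2), each class in $\Lambda$ has a representative in $X_J$.

\emph{Step 1: directions of infinite energy.} Choose $[c,d]\supset J\cup\supp C$, and let $X_0=D_c(a,c)\oplus D_c(d,b)$. For $u\in X_J$ and $\phi\in X_0$,
\[
\ip{\A(u+\phi)}{u+\phi}=\ip{\A u}{u}+2\re\int\ip{H\eta_\phi}{\eta_u}+\|\eta_\phi\|_H^2 .
\]
In particular $\A\ge0$ on $X_0$. Suppose this expression is bounded below in $\phi$. Then $\phi\mapsto\int\ip{H\eta_\phi}{\eta_u}$ is bounded in the norm $\|\eta_\phi\|_H$, so it is represented by some $\theta\in L^2_H$. By Lemma \ref{lem:reg}(1), $\eta_u-\theta$ is constant on $(a,c)$ and on $(d,b)$. Since $H$ is integrable, $u\in D_f$.

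Hence the function $\fq$ of Lemma \ref{lem:schur} equals $-\infty$ outside $X_J\cap D_f$, which has codimension $r$ in $X_J$. Applying that lemma to both spaces and using \eqref{obs}, we obtain
\[
m^-(\A|_{X_J})=r+m^-(\A|_{X_J\cap D_f}).
\]

\emph{Step 2: reduction to $\hat\Lambda$.} Consider the map $u\mapsto([u],\xi_u)$ from $X_J\cap D_f$ to
\[
\{(\sigma,\xi)\in\Lambda_f\oplus\E_J:\pi\sigma=\tr\xi\}.
\]
By \eqref{Ib}, it pulls $I[\xi]-\fb[\sigma]$ back to $\ip{\A u}{u}$. Its range is dense, by Lemma \ref{lem:reg}(2) applied to the components of $(a,b)\setminus J$. Since $\tr$ maps $\E_J$ onto $\C^{2n}$, Lemma \ref{lem:gen} gives
\begin{equation}\label{red}
m^-(\A|_{X_J})=r+\delta+m^-(\ff|_{\E_J\cap\tr^{-1}V}),\qquad \ff=I-\fb_V\circ\tr .
\end{equation}

\emph{Step 3: the index at infinity.} Let $J\ne\emptyset$, and put $\epsilon_J=\int_{(a,b)\setminus J}\|H\|$. By \eqref{CS},
\begin{equation}\label{cap}
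I[\xi]=\|\eta\|_H^2\ge\epsilon_J^{-1}|\tr\xi|^2\qquad\text{for }\xi\in\E_J .
\end{equation}
As $J$ exhausts $(a,b)$ we have $\epsilon_J\to0$, so the last term of \eqref{red} vanishes for large $J$. The left side of \eqref{red} is nonincreasing in $J$. Hence $m^-_\infty(\Lambda)=r+\delta$, which is \eqref{minf}.

\emph{Step 4: the remaining problem.} Take $J=\emptyset$ in \eqref{red}. It remains to prove
\begin{equation}\label{last}
m^-(\ff|_{\tr^{-1}V})=m^-(I|_{\E_0})+i(Gr(\hat\gamma(b)),\hat\Lambda,\Lambda_D).
\end{equation}
This is \eqref{HWY} for coefficients that are only integrable, and we include a proof.

Let $N$ and $X_0$ be the negative and nonnegative spectral subspaces of $I$ on $\E_0$. Then $\tr^{-1}V=N\oplus N^\ff$, and $\tr$ identifies $N^\ff/X_0$ with $V$. By Lemma \ref{lem:schur}, the left side of \eqref{last} equals $\dim N+m^-(\fq)$. Here $\fq(q)$, for $q\in V$, is the infimum of $\ff$ over the elements of $N^\ff$ with trace $q$.

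On $X_0$ the form $I$ is coercive modulo its kernel, so this infimum is either $-\infty$ or attained. A minimizer is $I$-orthogonal to $\E_0$, and hence solves the Jacobi equation. Conversely, a solution with trace $q$ lies in $N^\ff$ and is a minimizer. If it has boundary values $(p_0,q)\in Gr(\hat\gamma(b))$, integration by parts gives $\fq(q)=\ip{p_0}{q}-\fb_V[q]$.

Now let $(p,q)\in\hat\Lambda$, and let $g$ be the function in \eqref{triple} for $\alpha=Gr(\hat\gamma(b))$ and $\kappa=\Lambda_D$. The point $(p,q)$ lies in $\alpha+\kappa$ exactly when a solution with trace $q$ exists. In that case
\[
g(p,q)=\re\ip{p-p_0}{q}=\fb_V[q]-\ip{p_0}{q}=-\fq(q).
\]
Otherwise $g(p,q)=+\infty=-\fq(q)$. Since $\hat\Lambda$ projects onto $V$, we get $m^+(g|_{\hat\Lambda})=m^-(\fq)$. This proves \eqref{last}, and \eqref{main} follows.
\end{proof}

\section{The Index at Infinity}

We first prove the upper bound, then construct the example attaining it, and finally deduce the formula on a half-line.

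\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Suppose $A_\Lambda$ is Fredholm. Its Morse index is finite by Theorem \ref{thm2}. Hence $A_\Lambda\ge\epsilon-c_0\Pi$ for some $\epsilon,c_0>0$ and some orthogonal projection $\Pi$ of finite rank. We have $\|\Pi\mathbf 1_{(a,b)\setminus J}\|\to0$ as $J$ exhausts $(a,b)$. So $\A\ge0$ on $X_J$ for large $J$, and $m^-_\infty(\Lambda)=0$.

For the general bound, fix $d$ to the right of $\supp C$. In $L^2(d,b)$, consider $\A$ on the functions of the maximal domain that vanish at $d$ and near $b$. By \eqref{green}, this symmetric operator is nonnegative, and its closure has boundary space $\B_b$. Its Friedrichs extension is nonnegative and corresponds to a Lagrangian subspace $L_b\subset\B_b$. Thus $\ip{\A u}{u}\ge0$ whenever $u\in D(S^*)$ vanishes on $(a,d]$ and $[u]\in L_b$. Define $L_a$ in the same way, and put $k_e=\dim L_e=\frac12\dim\B_e$.

Let $\Lambda'\subset\Lambda$ consist of the classes whose component in $\B_e$ lies in $L_e$ for each endpoint $e$ that is not limit circle. By (W3), $k_e\le n-1$ at such an endpoint, and $k_e=0$ at a limit point endpoint. So $\Lambda'$ has codimension at most $(n-1)\ell$ in $\Lambda$. It suffices to show that, for large $J$, we have $\ip{\A u}{u}\ge0$ whenever $u\in X_J$ and $[u]\in\Lambda'$.

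Split $u$ into its two pieces on either side of $J$. A piece at an endpoint that is not limit circle contributes a nonnegative amount, by the choice of $L_e$. Let $u'$ be the sum of the remaining pieces.

Near a limit circle endpoint the columns of $\Phi$ are Jacobi fields, so they are square integrable. Hence $\dot\eta=-\Phi^*\A u'$ is integrable there, and $\eta$ has a limit. It follows that $u'\in D_f$ and $\fb[u']=\ip{p}{q}$, where $(p,q)$ are the boundary values of $u'$.

Because $\Lambda'$ and the $L_e$ are isotropic, \eqref{Ib} shows that these pairs $(p,q)$ lie in an isotropic subspace of $\C^{4n}$, which we may take independent of $J$. On that subspace the form $\ip{p_1}{q_2}=\ip{q_1}{p_2}$ depends only on $q_1$ and $q_2$. So $|\ip{p}{q}|\le c_1|q|^2$ for a constant $c_1$. By \eqref{Ib} and \eqref{cap},
\[
\ip{\A u'}{u'}\ge(\epsilon_J^{-1}-c_1)|q|^2\ge0
\]
for large $J$.
\end{proof}

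\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Choose a smooth unit vector field $v:(0,1)\to\mathbf R^n$ that equals each coordinate vector at times arbitrarily close to each endpoint. This is possible because $n\ge2$. Let $\mathcal T$ be the $(n-1)$-dimensional space of solutions of
\[
\ddot\xi=-\big(2\ip{\dot\xi}{\dot v}+\ip{\xi}{\ddot v}\big)v,\qquad \xi(\tfrac12)=0,\quad \dot\xi(\tfrac12)\perp v(\tfrac12).
\]
For $\xi\in\mathcal T$, the function $\ip{\xi}{v}$ has zero second derivative and zero initial data. So $\xi\perp v$, while $\ddot\xi$ is parallel to $v$. Therefore, for $\xi,\xi_1,\xi_2\in\mathcal T$,
\begin{equation}\label{wr}
\ip{\dot\xi_1}{\xi_2}-\ip{\xi_1}{\dot\xi_2}=0,\qquad \frac{d^2}{dt^2}|\xi|^2=2|\dot\xi|^2 .
\end{equation}
If $\xi\ne0$, the second identity shows that $|\xi|$ is bounded away from zero near both endpoints. A limit of $\xi$ at an endpoint would be orthogonal to every coordinate vector, and hence zero. So no such limit exists, and $\dot\xi$ is not square integrable near either endpoint.

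Take a smooth $\rho>0$ such that $\rho\xi$ and $\rho\ddot\xi$ belong to $L^2(0,1)$ for all $\xi\in\mathcal T$. Define
\[
\Phi=\rho^{-1}vv^T+\rho(I_n-vv^T),\qquad L(t,x,\dot x)=\frac12\Big|\frac{d}{dt}(\Phi^{-1}x)\Big|^2 .
\]
With $\Psi=\Phi^{-1}$, the coefficients are $P=\Psi^2$, $Q=\Psi\dot\Psi$ and $R=\dot\Psi^2$. The pair $(0,\Phi)$ is a gauge with $H=I_n$ and $C=0$. Thus $\eta=\dot\xi$ and $\A(\Phi\xi)=-\Phi^{-1}\ddot\xi$. For $\xi\in\mathcal T$ we have $\Phi\xi=\rho\xi$ and $\Phi^{-1}\ddot\xi=\rho\ddot\xi$, so $\Phi\xi\in D(S^*)$.

Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Let $W\subset\B$ consist of the classes of $\chi\Phi\xi_1+(1-\chi)\Phi\xi_2$ with $\xi_1,\xi_2\in\mathcal T$. Such a function has infinite energy unless $\xi_1=\xi_2=0$. Since $D(S)\subset D_f$, it follows that $\dim W=2n-2$ and that no nonzero class in $W$ has finite energy. By \eqref{wr}, $W$ is isotropic.

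On $D_c$ we have $\ip{\A\phi}{\phi}=\|\dot\xi_\phi\|^2_{L^2}$, and $D_c$ is a form core for $A_F$. So each $u\in D(A_F)$ satisfies $\xi_u\in W^{1,2}_0(0,1)$ and $\ip{\A u}{u}=\|\dot\xi_u\|^2_{L^2}$. Thus $F$ consists of classes of finite energy, and $\pi$ and $\fb$ vanish on $F$. In particular $W\cap F=0$.

For $0\le j\le2n-2$, choose $W_j\subset W$ of dimension $j$, and set
\[
\Lambda_j=W_j\oplus(F\cap W_j^\omega).
\]
This space is isotropic and has the same dimension as $F$, so it is Lagrangian. Its subspace of finite energy is $F\cap W_j^\omega$, on which $\pi$ and $\fb$ vanish. Hence $\hat\Lambda_j=\Lambda_D$, and \eqref{minf} gives $m^-_\infty(\Lambda_j)=j$. The equation $\ddot\xi=0$ has no conjugate points, and $i(\,\cdot\,,\Lambda_D,\Lambda_D)=0$. By \eqref{main}, $m^-(\Lambda_j)=j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Near $a$, use the gauge defined by the matrix solution with $z(a)=(0,I_n)$, and normalize $\Phi(a)=I_n$. Near $b$, use the gauge of Lemma \ref{lem:exist}. Then $(\eta,\xi)=z$ at $a$. Since the gauge preserves $\Lambda^n_D$, we have $\gamma(t)^{-1}\Lambda^n_D=\hat\gamma(t)^{-1}\Lambda^n_D$. So the conjugate points of $\gamma$ and $\hat\gamma$ agree, and $\mathcal P=\hat\gamma(b)^{-1}\Lambda^n_D$ exists.

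Since $\B_b=0$, every class has a representative vanishing near $b$. Thus $\Lambda_f=\Lambda$, $\pi u=(u(a),0)$ and $\fb(u,v)=-\ip{y_u(a)}{v(a)}$. By \eqref{hatL}, $\hat\Lambda$ contains $\Lambda_s\oplus\Lambda^n_D$, and the two are equal because both are Lagrangian. Theorem \ref{thm3}(1) gives $m^-_\infty(\Lambda)=0$.

Finally, a point $(z_1,z_2)\in\hat\Lambda$ lies in $Gr(\hat\gamma(b))+\Lambda_D$ if and only if $z_1=k+x$ with $k\in\Lambda^n_D$ and $x\in\mathcal P$. In that case $g(z_1,z_2)=\re\omega(x,k)$. This is the function that defines $i(\Lambda^n_D,\Lambda_s,\mathcal P)$, so the corollary follows from \eqref{main}.
\end{proof}

\end{document}
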